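\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Prk}{\operatorname{Pr}_k}

\begin{document}

\title{Ordered Ramsey numbers of almost all matchings versus triangles have exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ordered Ramsey number $r_<(M^<,K^<_3)$ is the least $N$ for which every red-blue coloring of the pairs of $\{1,\dots,N\}$ yields a red order-preserving copy of the ordered graph $M^<$ or a blue triangle.
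Conlon, Fox, Lee, and Sudakov asked how fast this number can grow when $M^<$ is an ordered matching on $n$ vertices.
Their lower bound $n^{4/3-o(1)}$ has so far been improved only by a logarithmic factor.

We prove that almost all ordered matchings on $n$ vertices satisfy $r_<(M^<,K^<_3)=n^{3/2}(\log n)^{\pm O(1)}$.
The lower bound comes from a triangle-free graph that contains a blow-up of a Ramsey graph at each of logarithmically many scales.
We also show that, for every fixed $k\geq 2$, almost all ordered matchings with interval chromatic number $k$ satisfy $n^{3/2-1/(4k-2)-o(1)}\leq r_<(M^<,K^<_3)\leq n^{3/2+o(1)}$.
This confirms a conjecture of Rohatgi, with an exponent that is asymptotically optimal as $k$ grows.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} $G^<$ is a graph whose vertices are linearly ordered.
A \emph{copy} of $G^<$ in another ordered graph is the image of an increasing map that sends edges to edges.
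Given ordered graphs $G^<$ and $H^<$, the \emph{ordered Ramsey number} $r_<(G^<,H^<)$ is the least $N$ such that every red-blue coloring of the edges of the complete ordered graph $K^<_N$ has a red copy of $G^<$ or a blue copy of $H^<$.
The systematic study of these numbers began with the papers of Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and of Conlon, Fox, Lee, and Sudakov~\cite{cfls}; see~\cite{survey} for a survey.

The effect of the ordering is already visible for \emph{ordered matchings}, that is, ordered graphs in which every vertex has degree one.
Without the ordering, matchings have linear Ramsey numbers.
With it, their diagonal Ramsey numbers can be superpolynomial~\cite{bckk,cfls}.

The most basic off-diagonal question concerns an $n$-vertex ordered matching $M^<$ and a triangle.
The classical Ramsey number of $K_n$ versus $K_3$ is $\Theta(n^2/\log n)$~\cite{aks,kim}, so $r_<(M^<,K^<_3)\in O(n^2/\log n)$.
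Conlon, Fox, Lee, and Sudakov~\cite{cfls} found matchings with
\begin{equation}
\label{eq-cfls}
r_<(M^<,K^<_3)\in\Omega\left((n/\log n)^{4/3}\right)
\end{equation}
and asked about the true exponent in the following form.

\begin{problem}[\cite{cfls}]
\label{prob-cfls}
Is there $\varepsilon>0$ such that all ordered matchings $M^<$ on $n$ vertices satisfy $r_<(M^<,K^<_3)\in O(n^{2-\varepsilon})$?
\end{problem}

Much of the later work deals with random matchings of bounded \emph{interval chromatic number} $\chi_<(M^<)$, which is the least number of intervals that cover the vertex set and each span no edge.
For almost all $M^<$ with $\chi_<(M^<)=2$, Rohatgi~\cite{rohatgi} obtained the upper bound $O(n^{24/13})$.
He conjectured that a subquadratic bound holds for every fixed interval chromatic number.

\begin{conjecture}[\cite{rohatgi}]
\label{conj-rohatgi}
For each $k\geq 2$ there is $\varepsilon(k)>0$ such that almost all ordered matchings $M^<$ on $n$ vertices with $\chi_<(M^<)=k$ satisfy $r_<(M^<,K^<_3)\in O(n^{2-\varepsilon(k)})$.
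\end{conjecture}

Balko and Poljak~\cite{bp} placed the typical value for $k=2$ between $\Omega((n/\log n)^{5/4})$ and $O(n^{7/4})$.
They also showed that~\eqref{eq-cfls} is attained with interval chromatic number $k$ for every $k\geq 3$.
Recently, Chen, Lin, and You~\cite{cly} raised the typical lower bound for $k=2$ to $\Omega(n^{4/3}/(\log n)^{1/3})$.
To our knowledge, this is the strongest lower bound known for any ordered matching.
Thus three different arguments stop at the exponent $4/3$.

Throughout, $n$ is even, $[n]=\{1,\dots,n\}$, and $\log$ is the binary logarithm.
An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

\section{Our results}

Our main result shows that $4/3$ is not the right exponent.

\begin{theorem}
\label{thm-lower}
There is a constant $c>0$ such that a uniformly random ordered matching $M^<$ on $n$ vertices satisfies, with high probability,
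\[r_<(M^<,K^<_3)\geq \frac{c\,n^{3/2}}{(\log n)^{13/2}}.\]
\end{theorem}

In particular, Problem~\ref{prob-cfls} has a negative answer for every $\varepsilon>1/2$.
The bound is tight up to a polylogarithmic factor.

\begin{theorem}
\label{thm-upper}
There is a constant $C$ such that a uniformly random ordered matching $M^<$ on $n$ vertices satisfies, with high probability,
\[r_<(M^<,K^<_3)\leq Cn^{3/2}\log n.\]
\end{theorem}

Hence $r_<(M^<,K^<_3)=n^{3/2+o(1)}$ for almost all ordered matchings.
Both bounds follow from simple deterministic properties of $M^<$, so they also apply to explicit matchings; an example is given at the end of Section~\ref{sec-upper}.

The same methods work when the interval chromatic number is fixed.

\begin{theorem}
\label{thm-k}
For every integer $k\geq 2$ there are constants $c,C>0$ with the following property.
If $M^<$ is chosen uniformly at random among the ordered matchings on $n$ vertices with $\chi_<(M^<)=k$, then with high probability
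\[\frac{c\,n^{\frac32-\frac1{4k-2}}}{(\log n)^{5/2}}\leq r_<(M^<,K^<_3)\leq Cn^{3/2}\log n.\]
\end{theorem}

This proves Conjecture~\ref{conj-rohatgi} with any $\varepsilon(k)<1/2$ and shows that $\varepsilon(k)$ cannot exceed $\frac12+\frac1{4k-2}$.
For $k=2$, it lowers the exponent $7/4$ of Balko and Poljak to $3/2$, while our lower bound is weaker than that of~\cite{cly} by a polylogarithmic factor.
For every $k\geq 3$, the exponent in the lower bound is at least $7/5$.

Here is an informal reason for the barrier at $4/3$.
The colorings in~\cite{bp,cfls,cly} replace each vertex of one random-like triangle-free graph, of density $p$ say, by an interval of length $b$.
A copy of $M^<$ may be squeezed into $n/b$ intervals, and excluding this requires $p\gtrsim b/n$.
It may also be spread over all $N/b$ intervals, and excluding this requires $p\gtrsim N/(bn)$.
Since the blue degrees $pN$ must stay below $n$, we get $N\lesssim n^{4/3}$.

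We use all interval lengths at once.
However a copy is placed, there is a scale at which roughly $\sqrt n$ intervals each receive more than $\sqrt n$ of its vertices.
At this scale, density about $n^{-1/2}$ is enough to exclude the copy.
The main work is to combine the scales without creating a triangle.

Constructions with many scales also appear in the superpolynomial bounds of~\cite{bckk,cfls} and in Fox's lower bound on Stanley--Wilf limits~\cite{fox}.
Hefty, Horn, King, and Pfender~\cite{hhkp} overlay two blow-ups and remove triangles to bound the classical Ramsey numbers.
For the upper bounds, we adapt an embedding argument that Geneson~\cite{geneson} recently used for permutation matrices.

\section{Open problems}

Our upper bounds require that few edges of $M^<$ run between any two short intervals, so they do not answer Problem~\ref{prob-cfls} for every matching.
We expect that random matchings are essentially the worst case.

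\begin{conjecture}
Every ordered matching $M^<$ on $n$ vertices satisfies $r_<(M^<,K^<_3)\leq n^{3/2+o(1)}$.
\end{conjecture}

For a fixed interval chromatic number, Theorem~\ref{thm-k} leaves a gap of $1/(4k-2)$ in the exponent.
The gap arises because a copy of $M^<$ may place its $k$ color classes at $k$ different scales.

\begin{problem}
For fixed $k\geq 2$, is the exponent of $r_<(M^<,K^<_3)$ equal to $3/2$ for almost all $M^<$ with $\chi_<(M^<)=k$?
\end{problem}

The case $k=2$ is part of a problem of Balko and Poljak~\cite{bp}, and the exponent there is now known to lie between $4/3$ and $3/2$.
We have not tried to optimize the powers of $\log n$ in our results.

\section{Proof of Theorem~\ref{thm-lower}}
\label{sec-lower}

We first construct the blue graph.
An \emph{$h$-level system} on $[N]$ is a sequence $\cP_1,\dots,\cP_h$ of partitions of $[N]$ such that each $\cP_j$ consists of intervals of equal length and $\cP_j$ refines $\cP_{j+1}$ for $j<h$.
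The members of $\cP_j$ are the \emph{blocks} of \emph{level} $j$, and we write $m_j=|\cP_j|$.
If $X$ is a vertex or a block of level at most $i$, then $X^{(i)}$ denotes the block of level $i$ containing $X$.
Two disjoint blocks are \emph{completely joined} in a graph on $[N]$ if the graph contains all edges between them.

\begin{lemma}
\label{lem-main}
Let $u\geq 2$ be an integer and let $\cP_1,\dots,\cP_h$ be an $h$-level system on $[N]$ with
\begin{equation}
\label{eq-system}
m_h\geq u\qquad\text{and}\qquad m_1\leq 10^{-5}\left(\frac{u}{h\log u}\right)^2.
\end{equation}
Then there is a triangle-free graph $G$ on $[N]$ with the following property.
For every $j\in[h]$ and all disjoint families $\cX,\cY\subseteq\cP_j$ with $|\cX|=|\cY|=u$, some $X\in\cX$ and $Y\in\cY$ are completely joined in $G$.
\end{lemma}

For $h=1$, this is a bipartite form of the classical bound of Erd\H{o}s~\cite{erdos}.
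Our proof is a random greedy process in the spirit of~\cite{erdos,esw}, run from the coarsest level to the finest.
We use the Chernoff bound in the following form~\cite[Theorem~4.4]{mu}: if $Z$ is a sum of independent indicator variables and $z\geq 6\,\mathbb{E}[Z]$, then $\Pr[Z\geq z]\leq 2^{-z}$.

\begin{proof}
Set $L=\log u$ and $p=20L/u$.
It follows from~\eqref{eq-system} that $u\geq 10^5$, $h\leq u$, and $m_1\leq u^2$.
In particular, $p<1$.
Let $\Gamma_1,\dots,\Gamma_h$ be independent random graphs, where $\Gamma_j$ has vertex set $\cP_j$ and contains each pair independently with probability $p$.
For $S,T\subseteq\cP_j$, not necessarily disjoint, let $e_j(S,T)$ be the number of ordered pairs in $S\times T$ that are adjacent in $\Gamma_j$.
Consider the following two properties.
\begin{enumerate}[label=(\alph*)]
\item For every $j$, the maximum degree of $\Gamma_j$ is at most $6pm_j$.
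\item For every $j$ and all $S,T\subseteq\cP_j$, we have $e_j(S,T)\leq 12p|S||T|+12L(|S|+|T|)$.
\end{enumerate}
Since $6pm_j\geq 6pu=120L$, property~(a) fails with probability at most $hm_1u^{-120}\leq u^{-117}$.
For~(b), let $Z$ count the edges of $\Gamma_j$ with one end in $S$ and the other in $T$.
Then $e_j(S,T)\leq 2Z$ and $\mathbb{E}[Z]\leq p|S||T|$.
The Chernoff bound with $z=6p|S||T|+6L(|S|+|T|)$ shows that~(b) fails with probability at most
\[h\sum_{s,t\geq 1}m_1^{s+t}u^{-6(s+t)}\leq u\Big(\sum_{s\geq 1}u^{-4s}\Big)^2\leq 4u^{-7}.\]

Call a pair $(X,Y)$ of blocks of level $j$ \emph{dangerous of type $(i,i')$}, where $j\leq i,i'\leq h$, if there is a vertex $w\in[N]$ such that $X^{(i)}$ is adjacent to $w^{(i)}$ in $\Gamma_i$ and $Y^{(i')}$ is adjacent to $w^{(i')}$ in $\Gamma_{i'}$.
A pair is \emph{dangerous} if it is dangerous of some type.

\begin{claim}
Assume that (a) and (b) hold, and let $\cX,\cY\subseteq\cP_j$ be disjoint families of size $u$.
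Then at most $u^2/2$ pairs in $\cX\times\cY$ are dangerous.
\end{claim}

To prove the claim, fix a type $(i,i')$.
By the symmetry between $\cX$ and $\cY$, we may assume that $i\leq i'$.
For $V,W\in\cP_i$, define
\begin{align*}
x(V)&=|\{X\in\cX : X\subseteq V\}|,\\
y(W)&=|\{Y\in\cY : Y^{(i')}\text{ is adjacent to }W^{(i')}\text{ in }\Gamma_{i'}\}|.
\end{align*}
The number of dangerous pairs of type $(i,i')$ in $\cX\times\cY$ is at most
\[\Sigma=\sum_{(V,W)}x(V)y(W),\]
where the sum is over the ordered pairs that are adjacent in $\Gamma_i$.

Clearly $\|x\|_1=u$ and $\|x\|_\infty\leq m_j/m_i$.
By~(a), a block of level $i'$ has at most $6pm_{i'}$ neighbors in $\Gamma_{i'}$.
Each of these neighbors contains $m_j/m_{i'}$ blocks of level $j$ and $m_i/m_{i'}$ blocks of level $i$.
Therefore $\|y\|_\infty\leq 6pm_j$ and $\|y\|_1\leq 6upm_i$.

For integers $1\leq\alpha\leq\|x\|_\infty$ and $1\leq\beta\leq\|y\|_\infty$, let $S_\alpha=\{V : x(V)\geq\alpha\}$ and $T_\beta=\{W : y(W)\geq\beta\}$.
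Then $\Sigma=\sum_{\alpha,\beta}e_i(S_\alpha,T_\beta)$, and~(b) gives
\begin{align*}
\Sigma&\leq 12p\|x\|_1\|y\|_1+12L\big(\|x\|_1\|y\|_\infty+\|x\|_\infty\|y\|_1\big)\\
&\leq 72p^2u^2m_i+144Lupm_j\leq 80p^2u^2m_1,
\end{align*}
where we used $L=pu/20$ in the last step.
There are at most $h^2$ types.
By~\eqref{eq-system}, the number of dangerous pairs is thus at most $80h^2p^2u^2m_1=32000\,h^2L^2m_1\leq u^2/2$.
This proves the claim.

We now build $G$, starting from the empty graph on $[N]$.
We examine the pairs of distinct blocks of the same level one at a time, in a fixed order that lists the pairs of level $h$ first, then those of level $h-1$, and so on.
A pair $\{X,Y\}$ of level $j$ is \emph{open} if, at the moment it is examined, no vertex has a neighbor in $X$ and a neighbor in $Y$ in the current graph.
After determining whether the pair is open, we reveal whether it is an edge of $\Gamma_j$.
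If it is open and is an edge of $\Gamma_j$, we add all edges between $X$ and $Y$.

No such step creates a triangle.
All edges added so far join distinct blocks of level $j$, so neither $X$ nor $Y$ spans an edge.
A new triangle would therefore have one vertex in $X$, one in $Y$, and one outside $X\cup Y$.
The third vertex would show that the pair was not open.
Hence $G$ is triangle-free.

Fix $j$ and disjoint $\cX,\cY\subseteq\cP_j$ of size $u$.
Let $\mathcal{E}$ be the event that at least $u^2/2$ pairs between $\cX$ and $\cY$ are open and none of the open ones is an edge of $\Gamma_j$.
Given everything revealed earlier, an open pair is an edge of $\Gamma_j$ with probability $p$.
Considering the first $\lceil u^2/2\rceil$ open pairs, we get
\[\Pr[\mathcal{E}]\leq(1-p)^{u^2/2}\leq e^{-10Lu}\leq u^{-10u}.\]
There are at most $hm_1^{2u}\leq u^{4u+1}$ choices of $(j,\cX,\cY)$.
So, with positive probability, (a) and~(b) hold and none of the events $\mathcal{E}$ occurs.

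Fix such an outcome.
When a pair of level $j$ is examined, all existing edges come from the graphs $\Gamma_i$ with $i\geq j$.
Thus a pair that is not dangerous is open.
By the claim, at least $u^2/2$ pairs between any admissible $\cX$ and $\cY$ are open.
One of them is an edge of $\Gamma_j$, and its two blocks are completely joined in $G$.
\end{proof}

Following~\cite{cfls}, we apply this graph to matchings with an edge between any two long intervals.
We say that $M^<$ is \emph{$g$-jumbled} if every two disjoint intervals of $g$ vertices are joined by an edge.

\begin{proposition}
\label{prop-jumbled}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all positive integers $g\leq n^{2/3}$.
Every $g$-jumbled ordered matching $M^<$ on $n$ vertices satisfies
\[r_<(M^<,K^<_3)\geq\frac{c\,n^2}{g(\log n)^6}.\]
\end{proposition}

\begin{proof}
Let $u=\lfloor n/(8g\log n)\rfloor$ and let $h$ be the largest integer with $2^h\leq 10^{-5}u/(\log n)^4$.
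For large $n$, we have $1\leq h\leq\log n$.
Set $N=g2^hu$ and note that $N\in\Omega(n^2/(g(\log n)^6))$.
For $j=0,1,\dots,h$, let $\cP_j$ be the partition of $[N]$ into intervals of length $g2^j$.
Then $m_h=u$ and $m_1\leq 10^{-5}u^2/(\log n)^4$, so $\cP_1,\dots,\cP_h$ satisfy~\eqref{eq-system}.
We color the edges of the graph $G$ from Lemma~\ref{lem-main} blue and all other pairs red.
There is no blue triangle.

Suppose that an increasing map $\phi\colon[n]\to[N]$ gives a red copy of $M^<$.
Call a block \emph{heavy} if it contains more than $g$ vertices of the copy and \emph{light} otherwise.
Let $z$ be the number of heavy blocks over all levels.
All blocks of level $0$ are light, so the inclusion-maximal light blocks cover $[N]$.
Each of them has level $h$ or is one of the two halves of a heavy block.
Hence $n\leq g(u+2z)$, and so
\[z\geq\frac{8u\log n-u}{2}\geq 2uh.\]

It follows that some level $j\in[h]$ has at least $2u$ heavy blocks.
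By Lemma~\ref{lem-main}, two of these blocks $X$ and $Y$ are completely joined in $G$.
The sets $\phi^{-1}(X)$ and $\phi^{-1}(Y)$ are disjoint intervals with more than $g$ vertices each, so an edge of $M^<$ joins them.
The image of this edge is blue, a contradiction.
Thus $r_<(M^<,K^<_3)>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $g=\lceil 3\sqrt{n\log n}\,\rceil$ and fix disjoint intervals $I,J\subseteq[n]$ of length $g$.
While $I$ has a vertex whose partner is unknown, reveal the partner of the first such vertex.
This takes at least $g/2$ steps.
Until an edge to $J$ is found, each step finds one with probability at least $g/n$.
So $I$ and $J$ are not joined with probability at most $e^{-g^2/(2n)}\leq n^{-4}$.
There are at most $n^2$ choices of $I$ and $J$.
Hence $M^<$ is $g$-jumbled with high probability, and Proposition~\ref{prop-jumbled} applies.
\end{proof}

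\section{Proof of Theorem~\ref{thm-upper}}
\label{sec-upper}

We cut the matching into intervals and translate them independently at random.
This follows Geneson's proof of an embedding lemma for permutation matrices~\cite{geneson}.
We need the following consequence of the Lov\'asz local lemma.

\begin{lemma}
\label{lem-lll}
Consider finitely many independent random variables and finitely many events, each determined by two of the variables.
Assume that, for each variable, the probabilities of the events using it sum to at most $1/8$.
Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
Set $x_E=2\Pr[E]\leq 1/4$ for each event $E$.
The events $E'$ that share a variable with $E$ satisfy $\prod_{E'}(1-x_{E'})\geq 1-\sum_{E'}x_{E'}\geq 1/2$.
Thus $\Pr[E]\leq x_E\prod_{E'}(1-x_{E'})$.
Also, $E$ is mutually independent of the remaining events.
These are the hypotheses of the general local lemma~\cite[Lemma~5.1.1]{as}.
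\end{proof}

\begin{proposition}
\label{prop-scattered}
Let $M^<$ be an ordered matching on $n$ vertices and let $\mu$ be a positive integer.
Assume that the vertex set is partitioned into intervals $I_1<\dots<I_t$ such that no interval spans an edge and at most $\mu$ edges join any two of the intervals.
Then
\[r_<(M^<,K^<_3)\leq 32\mu tn.\]
\end{proposition}

\begin{proof}
Set $\ell=16\mu n$ and $N=2\ell t$, and take a coloring of $K^<_N$ with no blue triangle.
The blue neighborhood of each vertex is a red clique.
If one of these neighborhoods has at least $n$ vertices, it contains a red copy of $M^<$.
So we may assume that all blue degrees are less than $n$.

Partition $[N]$ into intervals $H_1<\dots<H_t$ of length $2\ell$.
Choose $\xi_1,\dots,\xi_t\in\{0,\dots,\ell-1\}$ independently and uniformly at random, and map the $i$th vertex of $I_a$ to the $(\xi_a+i)$th vertex of $H_a$.
This map is increasing.
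For an edge $f$ of $M^<$, let $E_f$ be the event that the image of $f$ is blue.

If $f$ joins $I_a$ and $I_b$, then $a\neq b$ and $E_f$ is determined by $\xi_a$ and $\xi_b$.
The $\ell^2$ values of $(\xi_a,\xi_b)$ give distinct images of $f$.
Hence $\Pr[E_f]\leq e(H_a,H_b)/\ell^2$, where $e(H_a,H_b)$ is the number of blue edges between $H_a$ and $H_b$.
The probabilities of the events using $\xi_a$ therefore sum to at most
\[\frac{\mu}{\ell^2}\sum_{b\neq a}e(H_a,H_b)\leq\frac{\mu\cdot 2\ell n}{\ell^2}=\frac18.\]
By Lemma~\ref{lem-lll}, some choice of the translations gives a red copy of $M^<$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
For $q\leq n/4$, any $q$ given pairs are all edges of $M^<$ with probability at most $1/((n-1)(n-3)\cdots(n-2q+1))\leq(2/n)^q$.
So a fixed set $F$ of pairs contains at least $q$ edges with probability at most
\begin{equation}
\label{eq-tail}
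\binom{|F|}{q}\left(\frac2n\right)^q\leq\left(\frac{2e|F|}{qn}\right)^q.
\end{equation}
Let $s=\lceil\sqrt n\,\rceil$ and partition $[n]$ into at most $s$ intervals of length at most $s$.

First, let $F$ be the set of pairs between two of these intervals, or the set of pairs inside one of them.
Then $|F|\leq 2n$, and for $q=\lceil\log n\rceil$ the bound~\eqref{eq-tail} is $n^{-\omega(1)}$.
With high probability, each such set thus contains at most $\log n$ edges.

Second, let $F$ be the set of all pairs whose two vertices lie in a common interval.
Then $|F|\leq ns/2$, and for $q=6s$ the bound~\eqref{eq-tail} is at most $(e/6)^{6s}$.
With high probability, there are thus fewer than $6s$ edges inside the intervals.

We separate the ends of each of these edges by one further cut.
The resulting partition satisfies the assumptions of Proposition~\ref{prop-scattered} with $t\leq 7s$ and $\mu=\lfloor\log n\rfloor$.
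\end{proof}

For an explicit example, let $n=t(t-1)$, split $[n]$ into $t$ intervals of length $t-1$, and take any ordered matching with exactly one edge between every two of these intervals.
It is $2t$-jumbled, and Proposition~\ref{prop-scattered} applies with $\mu=1$.
So its ordered Ramsey number versus a triangle lies between $\Omega(n^{3/2}/(\log n)^6)$ and $O(n^{3/2})$.

\section{Proof of Theorem~\ref{thm-k}}
\label{sec-k}

Fix $k\geq 2$ and assume that $n$ is sufficiently large in terms of $k$.
We write $\Pr$ for the uniform distribution on all ordered matchings on $[n]$, and $\Prk$ for this distribution conditioned on $\chi_<(M^<)=k$.
We begin with estimates for $\Prk$.

Let $\cR$ be a partition of $[n]$.
A set $F\subseteq[n]^2$ is \emph{$\cR$-measurable} if it is symmetric and is a union of products $R\times R'$ with $R,R'\in\cR$.
An edge $\{x,y\}$ \emph{lies in} $F$ if $(x,y)\in F$.

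\begin{lemma}
\label{lem-labels}
Let $\cR$ be a partition of $[n]$ into at most $r$ sets, let $F$ and $F'$ be $\cR$-measurable, and let $0\leq q\leq n/2$ be an integer.
Under $\Pr$, the probability that no edge lies in $F$ and at least $q$ edges lie in $F'$ is at most
\[(n+1)^r\binom{n/2}{q}\left(\frac{|F'|}{n^2}\right)^q\left(1-\frac{|F|}{n^2}\right)^{n/2-q}.\]
\end{lemma}

\begin{proof}
Take $n/2$ disjoint edges and label their $n$ ends independently, using the label $R\in\cR$ with probability $|R|/n$.
For each edge, the product of its two labels is contained in $F$ with probability $|F|/n^2$, and similarly for $F'$.
The edges are independent.
So, in this model, the event in question has probability at most the stated bound without the factor $(n+1)^r$.

The vector of label counts takes at most $(n+1)^r$ values.
Its most likely value is $(|R|)_{R\in\cR}$, because $b!/a!\geq a^{b-a}$ for all integers $a\geq 1$ and $b\geq 0$.
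Hence this value has probability at least $(n+1)^{-r}$.
Conditioned on it, we map the ends labeled $R$ to the set $R$ by independent uniform bijections.
This gives a uniformly random ordered matching on $[n]$, and the bound follows.
\end{proof}

A \emph{$k$-partition} is a partition $\cQ=(Q_1,\dots,Q_k)$ of $[n]$ into consecutive, possibly empty, intervals.
There are at most $(n+1)^k$ of them.
We call $\cQ$ \emph{proper} if no $Q_i$ spans an edge of $M^<$, and \emph{balanced} if $|Q_i|\geq n/(2k)$ for all $i$.
Let $D_\cQ=\bigcup_i Q_i\times Q_i$.

\begin{lemma}
\label{lem-conditional}
Under $\Prk$, with high probability every proper $k$-partition is balanced.
Moreover, let $\cR$ be a refinement of a $k$-partition $\cQ$ into at most $r$ sets, and let $F$ be an $\cR$-measurable set disjoint from $D_\cQ$.
Then
\begin{enumerate}[label=(\alph*)]
\item $\Prk[\cQ\text{ is proper and no edge lies in }F]\leq 2(n+1)^re^{-|F|/(2n)}$, and
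\item $\Prk[\cQ\text{ is proper and at least $q$ edges lie in }F]\leq 2(n+1)^r(|F|/n)^q/q!$ for $q\leq n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\theta=(1-1/k)^{n/2}$.
A uniformly random ordered matching can be generated by placing the ends of $n/2$ disjoint edges independently and uniformly in $[0,1)$.
With probability $\theta$, no edge has both ends in one of the $k$ intervals $[(i-1)/k,i/k)$.
Thus $\Pr[\chi_<(M^<)\leq k]\geq\theta$.

We will use the relations
\[\frac{|D_\cQ|}{n^2}=\frac1k+\sum_{i=1}^k\left(\frac{|Q_i|}{n}-\frac1k\right)^2
\qquad\text{and}\qquad
1-\frac1k-x\leq\left(1-\frac1k\right)e^{-x}\quad\text{for }x\geq 0.\]
If $\cQ$ is not balanced, then $|D_\cQ|/n^2\geq 1/k+1/(4k^2)$.
By Lemma~\ref{lem-labels} with $q=0$, the probability under $\Pr$ that some unbalanced $k$-partition is proper is at most $(n+1)^{2k}e^{-n/(8k^2)}\theta\in o(\theta)$.
This event contains the event $\chi_<(M^<)<k$.
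Consequently $\Pr[\chi_<(M^<)=k]\geq\theta/2$, and the first statement follows.

For~(a), apply Lemma~\ref{lem-labels} with $q=0$ and the forbidden set $D_\cQ\cup F$, and divide by $\theta/2$.
For~(b), apply it with the forbidden set $D_\cQ$ and $F'=F$.
Then use $\binom{n/2}{q}\leq(n/2)^q/q!$ and $(1-1/k)^{-q}\leq 2^q$, and divide by $\theta/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-k}]
Let $s=\lceil\sqrt n\,\rceil$.
For each $k$-partition $\cQ$, fix a refinement into at most $s+k$ intervals of length at most $s$.
Let $I$ and $J$ be two of these intervals from different parts of $\cQ$.
The set $F=(I\times J)\cup(J\times I)$ has size at most $4n$, and it is measurable with respect to a refinement of $\cQ$ into at most $k+2$ sets.
Lemma~\ref{lem-conditional}(b) with $q=\lceil\log n\rceil$ gives a bound of $n^{-\omega(1)}$, and there are only $n^{O(k)}$ choices of $\cQ$, $I$, and $J$.
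So, with high probability, the refinement of a proper $k$-partition satisfies the assumptions of Proposition~\ref{prop-scattered} with $t\leq s+k$ and $\mu=\lfloor\log n\rfloor$.
\end{proof}

For the lower bound, we use only $k-1$ levels, so that two of the $k$ parts must use the same level.
The union bound over the preimages of blocks follows the approach of~\cite{bp,cfls,cly}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-k}]
Let $\delta=\delta(k)>0$ be sufficiently small and set
\[\rho=\left\lfloor\left(\frac{\delta n}{(\log n)^5}\right)^{\frac1{2k-1}}\right\rfloor,\qquad
a=\left\lceil 5\sqrt{\frac{kn\log n}{\rho}}\,\right\rceil,\qquad
b=4k\rho a,\qquad
\sigma=\frac{n}{8k^2},\qquad
u=\left\lfloor\frac{\sigma}{4b}\right\rfloor.\]
Let $h=k-1$ and $N=b\rho^{h-1}\lfloor n/(8ka)\rfloor$.
For $j\in[h]$, let $\cP_j$ be the partition of $[N]$ into intervals of length $b\rho^{j-1}$.
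Then $m_h=\lfloor n/(8ka)\rfloor\geq u\geq 2$.
With implied constants depending only on $k$, we have
\[m_1\in O\left(\rho^{k-3/2}\sqrt{\frac{n}{\log n}}\right)
\qquad\text{and}\qquad
\left(\frac{u}{h\log u}\right)^2\in\Omega\left(\frac{n}{\rho(\log n)^3}\right).\]
Hence~\eqref{eq-system} holds if $\delta$ is small enough.
Moreover,
\[N\in\Theta(n\rho^{k-1})\subseteq\Omega\left(n^{\frac32-\frac1{4k-2}}/(\log n)^{5/2}\right).\]
Color the edges of the graph $G$ from Lemma~\ref{lem-main} blue and all other pairs red.
This coloring has no blue triangle and does not depend on $M^<$.
It remains to show that, with high probability, it has no red copy of $M^<$.

By Lemma~\ref{lem-conditional}, we may assume that $M^<$ has a proper balanced $k$-partition $\cQ$.
Suppose that an increasing map $\phi\colon[n]\to[N]$ gives a red copy of $M^<$.
For a part $Q$ of $\cQ$, the \emph{$Q$-weight} of a block $X$ is $|Q\cap\phi^{-1}(X)|$.
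We call $X$ \emph{$Q$-medium} if its $Q$-weight lies between $a$ and $b$, inclusive.

We first show that, for each part $Q$, the $Q$-medium blocks of some level have total $Q$-weight at least $2\sigma$.
All blocks of level $1$ have $Q$-weight at most $b$.
So a vertex of $\phi(Q)$ that lies in no $Q$-medium block is of one of the following two kinds.
\begin{enumerate}[label=(\roman*)]
\item Its block of level $h$ has $Q$-weight less than $a$.
There are at most $am_h\leq n/(8k)\leq|Q|/4$ such vertices.
\item For some $j<h$, its block of level $j$ has $Q$-weight less than $a$ and its block of level $j+1$ has $Q$-weight more than $b$.
For each $j$, there are at most $(|Q|/b)\rho a=|Q|/(4k)$ such vertices, so there are at most $|Q|/4$ in total.
\end{enumerate}
Thus at least half of the vertices of $\phi(Q)$ lie in $Q$-medium blocks.
Some level accounts for at least $|Q|/(2h)\geq n/(4k^2)=2\sigma$ of them.

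Since there are $k$ parts and $k-1$ levels, two distinct parts $Q$ and $Q'$ obtain the same level $j$.
Let $\cX$ and $\cY$ be the families of $Q$-medium and $Q'$-medium blocks of level $j$, respectively.
As $\phi$ is increasing, at most one block belongs to both families, and we delete it from both.
For $X\in\cX$ and $Y\in\cY$, define the intervals $I_X=Q\cap\phi^{-1}(X)$ and $J_Y=Q'\cap\phi^{-1}(Y)$.
Since $b\leq ub\leq\sigma/4$, we have $\sum_{X\in\cX}|I_X|\geq\sigma$ and $\sum_{Y\in\cY}|J_Y|\geq\sigma$.

Let $F$ be the union of the sets $I_X\times J_Y$ and $J_Y\times I_X$ over all pairs $(X,Y)\in\cX\times\cY$ that are completely joined in $G$.
The copy is red, so no edge of $M^<$ lies in $F$.

To estimate $|F|$, list $\cX$ as $X_1,X_2,\dots$ in nonincreasing order of $|I_X|$, and consider the groups $\{X_{(i-1)u+1},\dots,X_{iu}\}$ for $1\leq i\leq|\cX|/u$.
By Lemma~\ref{lem-main}, all but fewer than $u$ blocks $Y\in\cY$ are completely joined to some member of the $i$th group.
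The corresponding intervals $J_Y$ have total length at least $\sigma-ub\geq\sigma/2$.
So the $i$th group contributes at least $|I_{X_{iu}}|\sigma/2$ elements to $F\cap(Q\times Q')$.
By the choice of the order,
\[\sum_i|I_{X_{iu}}|\geq\frac1u\sum_{i'\geq u}|I_{X_{i'}}|\geq\frac{\sigma-ub}{u}\geq\frac{\sigma}{2u}.\]
It follows that $|F|\geq\sigma^2/(2u)\geq 2\sigma b$.

The intervals $I_X$ and $J_Y$ are pairwise disjoint and have at least $a$ vertices each, so there are at most $n/a$ of them.
The set $F$ is determined by $\cQ$, the level $j$, and the list of these intervals together with their blocks.
Since $N\leq n^2$, there are at most $k(n+1)^k(2n^4)^{n/a}$ choices of these data.
For each choice, $F$ is disjoint from $D_\cQ$ and is measurable with respect to a refinement of $\cQ$ into at most $n/a+k$ sets.

We apply Lemma~\ref{lem-conditional}(a) to every choice with $|F|\geq 2\sigma b$.
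The probability that $M^<$ has a proper balanced $k$-partition and a red copy is then at most
\[k(n+1)^k(2n^4)^{n/a}\cdot 2(n+1)^{n/a+k}e^{-\sigma b/n}\leq n^{6n/a}e^{-b/(8k^2)},\]
where we used $n/a\to\infty$.
Finally, $ab=4k\rho a^2\geq 100k^2n\log n$, and so $e^{-b/(8k^2)}\leq n^{-12n/a}$.
The probability therefore tends to $0$, and $r_<(M^<,K^<_3)>N$ with high probability.
\end{proof}

\end{document}
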